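\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}

\newcommand{\ShiftMatch}{{\sc ShiftMatch}\xspace}

\title{A Short Proof of Bidder Optimality and Truthfulness\\
for the General Auction Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A search engine that sells $k$ ad slots to $n$ advertisers has to clear a
matching market in which each price may be bounded from below by the seller and
from above by the bidder. Aggarwal, Muthukrishnan, P\'al and P\'al showed that
such a market, if it is in general position, has a bidder-optimal stable
matching, that this matching can be computed in time $O(nk^3)$, and that the
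resulting mechanism is group strategyproof.

We give a short, self-contained proof of these results, with the same
hypothesis and running time. Our algorithm unmatches a bidder before it deals
with any of her price bounds, which removes the case analysis from the update of
the assignment. Optimality, uniqueness of prices and strategyproofness then all
follow from one lemma, which compares two matchings along a single alternating
path.
\end{abstract}

\section{Introduction}
\label{section:introduction}

The sale of ad slots on a search results page is a matching problem with money.
Two practical features separate it from the assignment game of Shapley and
Shubik~\cite{SS}: the seller sets minimum prices, and the advertisers set maximum
prices. Both may depend on the bidder and on the slot. Aggarwal, Muthukrishnan,
P\'al and P\'al~\cite{AMPP} introduced the \emph{max-value model} to capture these
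features. They showed that the Generalized Second Price and
Vickrey--Clarke--Groves auctions both select bidder-optimal stable matchings in
it. Their main results are that, in general position, such a matching exists,
can be found quickly, and yields a truthful mechanism.

The proof in~\cite{AMPP} is long. Its algorithm updates the assignment in six
cases and is analyzed through five invariants. Optimality is proved by an
induction over the run. Truthfulness needs two further arguments, one for Pareto
optimality and one that passes to a reduced auction. In the July 2008 version,
the proofs of two invariants and of two perturbation steps are omitted.

We prove the same results from two observations. The first is algorithmic.
Whenever the Hungarian method lowers the utility of a bidder, the slots can be
shifted along a path so that she is the one left unmatched, with no further
change in utilities or prices. If we always shift first, then a price bound is
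only ever reached by an unmatched bidder, and for her it is easy to handle.

The second observation does not mention the algorithm. Suppose that a bidder is
unmatched in a stable matching, but is still allowed to claim a positive utility.
Then no feasible stable matching gives her more than she claims. We prove this
by following one alternating path.

To combine the two, consider the bidders who prefer some other outcome to the
output of the algorithm. Stop the algorithm the last time it lowers the utility
of one of them, and shift so that she is unmatched. She now claims exactly her
final utility, and the second observation applies. This one argument gives both
optimality and group strategyproofness. It needs no perturbation, and the
algorithm itself needs no general position assumption.

\section{Related Work}
\label{section:related}

\paragraph{Matching Markets.}
The max-value model combines features of the marriage model~\cite{GS} and the
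assignment game~\cite{SS}. In the latter, the Hungarian method~\cite{Kuhn} can be
run as an ascending auction that finds the lowest equilibrium
prices~\cite{DGS}, and charging these prices is truthful~\cite{Leonard}. Demange
and Gale~\cite{DG} treat continuous nonlinear utilities. Stable outcomes in
common generalizations of the two models were studied by Eriksson and
Karlander~\cite{EK} and by Fujishige and Tamura~\cite{FT}.

Several of our ideas come from this literature. The route to strategyproofness
through Hwang's blocking lemma is standard and is also taken in~\cite{AMPP}. Our
choice of the last utility decrease adapts the last-proposal argument used for
that lemma in the marriage model by Gale and Sotomayor~\cite{GSo}. Our comparison
lemma is a relative of the ``lone wolf'' theorem of McVitie and Wilson~\cite{MW}.
Jagadeesan, Kominers and Rheingans-Yoo~\cite{JKR} derive strategyproofness from a
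theorem of that kind when utility is continuously transferable. For continuous
utilities, Alaei, Jain and Malekian~\cite{AJM} show that any one buyer can be
removed from the lowest equilibrium without changing prices, which resembles
Lemma~\ref{lemma:free} below.

\paragraph{Auctions with Maximum Prices.}
The closest earlier simplification of~\cite{AMPP} is the modified Hungarian
method of D\"utting, Henzinger and Weber~\cite{DHWhungarian}, which also runs in
time $O(nk^3)$. It needs no general position for optimality, but it solves a
different problem: maximum prices are strict bounds, outcomes are envy-free and
may leave a slot unsold at a positive price, and reserve prices depend only on
the slot. Optimality is proved there by an induction based on overdemanded sets.
Truthfulness is taken from separate work, in which the same authors treat much
more general discontinuous utilities~\cite{DHWexpressive}; see
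also~\cite{DHWgeneral}. Henzinger and Loitzenbauer~\cite{HL} characterize the
inputs on which bidder-optimal mechanisms with budgets are truthful. Chen, Deng
and Ghosh~\cite{CDG} compute competitive equilibria, which correspond to a
stronger notion of stability than the one used here. Batziou, Bichler and
Fichtl~\cite{BBF} give an ascending auction for bidders with a single budget.

We work with the original definitions of~\cite{AMPP}, including bidder-specific
reserve prices. The only result we use without proof is that shortest paths from
one vertex, in a digraph with $N$ vertices and non-negative arc lengths, can be
computed in time $O(N^2)$~\cite{Dijkstra}.

\medskip
Section~\ref{section:model} recalls the model and states the theorems, and
Section~\ref{section:algorithm} presents the algorithm. The theorems are proved
in Sections~\ref{section:analysis} and~\ref{section:truthfulness}, using two
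lemmas whose proofs are in Appendix~\ref{section:proofs}.

\section{Assignment Model with Maximum and Minimum Prices}
\label{section:model}

There is a set $I$ of $n$ bidders and a set $J$ of $k$ slots. An \emph{auction}
$(v,m,r)$ specifies, for each pair $(i,j)\in I\times J$, a value $v_{i,j}\ge 0$, a
maximum price $m_{i,j}\le v_{i,j}$ and a reserve price $r_{i,j}\ge 0$. Either
$m_{i,j}\ge r_{i,j}$, or else $m_{i,j}<0$, which means that $i$ does not want $j$.

\paragraph{Stable Matching.}
A \emph{matching} $M=(u,p,\mu)$ consists of utilities $u_i\ge 0$, prices
$p_j\ge 0$, and an \emph{assignment} $\mu\subseteq I\times J$ whose pairs are
disjoint. We write $\mu(x)$ for the partner of a matched bidder or slot $x$. A
pair $(i,j)$ is \emph{tight} if $u_i+p_j=v_{i,j}$.

\begin{definition}[Feasible matching]
A matching is \emph{feasible} if
\begin{itemize}
\itemsep-2pt
\item[(F1)] every pair $(i,j)\in\mu$ is tight and has $r_{i,j}\le p_j\le m_{i,j}$;
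\item[(F2)] every unmatched slot has price $0$;
\item[(F3)] every unmatched bidder has utility $0$.
\end{itemize}
\end{definition}

\begin{definition}[Stable matching]
A pair $(i,j)$ \emph{blocks} a matching if
\[
u_i+p_j<v_{i,j},\qquad p_j<m_{i,j}\qquad\text{and}\qquad u_i+r_{i,j}<v_{i,j}.
\]
A matching that no pair blocks is \emph{stable}. A feasible stable matching is
\emph{bidder-optimal} if no bidder has a higher utility in any other feasible
stable matching.
\end{definition}

We add one term to those of~\cite{AMPP}. A matching is \emph{provisional} if it is
stable and satisfies (F1) and (F2). In a provisional matching, an unmatched bidder
may have positive utility.

\paragraph{Bidder Preferences.}
The \emph{payoff} of bidder $i$ from slot $j$ at price $p_j$ is $v_{i,j}-p_j$ if
$p_j\le m_{i,j}$, and $-1$ otherwise. An unmatched bidder has payoff $0$. The
\emph{Stable Matching Mechanism} fixes $r$, asks each bidder for her rows of $v$
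and $m$, and selects a bidder-optimal stable matching of the reported auction.

\subsection{Our Results}

We prove the two main theorems of~\cite{AMPP} in the following form. General
position and the weight of a cycle are defined in
Section~\ref{section:optimality}.

\begin{theorem}
\label{theorem:optimal}
An auction in general position has a bidder-optimal stable matching
$(u^*,p^*,\mu^*)$, which can be computed in time $O(nk^3)$. Every feasible stable
matching has prices at least $p^*$. The vectors $u^*$ and $p^*$ are unique, and
$\mu^*$ is unique up to exchanges along alternating cycles of weight zero.
\end{theorem}

\begin{theorem}[Truthfulness]
\label{theorem:truthful}
Let $(v,m,r)$ be in general position, with bidder-optimal utilities $u^*$. Suppose
that the bidders in a non-empty set $C$ change their reports, and that any
feasible stable matching of the reported auction is selected. Then some $i\in C$
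has true payoff at most $u^*_i$.
\end{theorem}

For $C=\{i\}$, the other rows of $v$ and $m$ can be whatever the other bidders
report. So truth-telling is a dominant strategy in the Stable Matching Mechanism,
subject to general position. The misreported auction need not be in general
position.

These statements make two points explicit. First, the uniqueness asserted
in~\cite{AMPP} extends to the assignment if cycles of weight zero are excluded,
but can fail otherwise (Example~\ref{example:cycle}). Second, the general position
hypothesis, which the proof of truthfulness in~\cite{AMPP} also uses, cannot be
replaced by a tie-breaking rule (Example~\ref{example:tie}).

\section{An Algorithm to Compute a Bidder-Optimal Matching}
\label{section:algorithm}

Algorithm \ShiftMatch lowers utilities and raises prices. Besides a matching
$(u,p,\mu)$, it keeps a label on each pair, which moves from \emph{pending} to
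\emph{open} to \emph{closed}. Informally, a pair opens when the bidder becomes
willing to pay the reserve price, and closes when her offer reaches the maximum
price. The \emph{floor} of bidder $i$ is
\[
f_i=\max\Big(\{0\}\cup\{v_{i,j}-r_{i,j} : (i,j)\text{ pending}\}
\cup\{v_{i,j}-m_{i,j} : (i,j)\text{ open}\}\Big).
\]

Initially $\mu$ is empty, all prices are $0$, and all utilities equal
$1+\max_{i,j}v_{i,j}$. Pairs with $m_{i,j}<0$ are closed and all others are
pending. While there is an unmatched bidder $s$ with $u_s>0$, the algorithm picks
one and performs the following iteration.

\begin{enumerate}
\item \emph{Lower.} Form the digraph with an arc $i\to j$ of length
$u_i+p_j-v_{i,j}$ for each open pair $(i,j)$, and an arc $j\to\mu(j)$ of length
$0$ for each matched slot $j$. Let $d(x)$ be the distance from $s$ to $x$, or
$\infty$ if there is no path. Let
\[
\delta=\min_{i\in I}\,\big(d(i)+u_i-f_i\big),\qquad
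\Delta(x)=\max\big(\delta-d(x),\,0\big),
\]
and let $t$ be a bidder attaining the minimum. Subtract $\Delta(i)$ from each
$u_i$ and add $\Delta(j)$ to each $p_j$.

\item \emph{Shift.} Take a simple shortest path
$s=i_0,j_1,i_1,\dots,j_\ell,i_\ell=t$ in that digraph, and reassign $j_a$ from
$i_a$ to $i_{a-1}$ for $a=1,\dots,\ell$. Now $t$ is unmatched and $u_t=f_t$.

\item \emph{Relabel.} If $u_t>0$, pick a pair $(t,j)$ that attains the maximum
defining $f_t$. If it is open, close it. If it is pending, open it; and if in
that case $j$ is unmatched or $p_j<r_{t,j}$, give $j$ to $t$ at price $r_{t,j}$,
leaving any previous owner unmatched.
\end{enumerate}

Step 1 is the usual Hungarian update, which is also used in~\cite{AMPP}. The
algorithm maintains four invariants.
\begin{itemize}
\itemsep-2pt
\item[(A1)] $u_i\ge f_i$ for every bidder $i$.
\item[(A2)] If $(i,j)$ is open, then $j$ is matched, $p_j\ge r_{i,j}$ and
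$u_i+p_j\ge v_{i,j}$.
\item[(A3)] If $(i,j)$ is closed, then $p_j\ge m_{i,j}$.
\item[(A4)] Every pair in $\mu$ is open and tight, and every unmatched slot has
price $0$.
\end{itemize}
In particular, the arc lengths in Step 1 are non-negative, and so is $\delta$.

\begin{lemma}
\label{lemma:invariants}
The invariants hold initially and after every step. They would also hold after
Step 2 if it were performed with any bidder $i$ such that $d(i)\le\delta$ in place
of $t$.
\end{lemma}

The proof is a direct check, given in Appendix~\ref{subsection:invariants}.

\section{Analysis}
\label{section:analysis}

The invariants imply that the current matching is provisional. Indeed, a pending
pair cannot block by (A1), an open pair by (A2), and a closed pair by (A3). A
matched pair is open and tight, so $p_j\ge r_{i,j}$ by (A2), and
$p_j=v_{i,j}-u_i\le m_{i,j}$ by (A1). Finally, (F2) is part of (A4).

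\begin{lemma}
\label{lemma:output}
On every auction, \ShiftMatch stops after time $O(nk^3)$ with a feasible stable
matching.
\end{lemma}

\begin{proof}
At most $2nk$ iterations advance a label. Each other iteration leaves $t$
unmatched with $u_t=0$. Such a bidder is never again chosen as $s$, and no arc
enters her, so she takes no further part. Hence there are at most $n(2k+1)$
iterations.

The only vertices reachable from $s$ are $s$, the matched slots and their owners.
There are at most $2k+1$ of them, and an iteration involves no other bidder. Their
distances and floors take time $O(k^2)$ to compute. We keep a list of the unmatched
bidders with positive utility, so choosing $s$ takes constant time. When this list
is empty, the provisional matching also satisfies (F3).
\end{proof}

From now on, $(u^*,p^*,\mu^*)$ denotes the output of \ShiftMatch. We need just one
more fact about how it was obtained.

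\begin{lemma}
\label{lemma:free}
For every non-empty $C\subseteq I$ there is a provisional matching in which each
$i\in C$ has utility $u^*_i$ and some member of $C$ is unmatched.
\end{lemma}

\begin{proof}
Each utility starts above $\max_{i,j}v_{i,j}$ and ends at or below it. Consider the
last iteration that lowers the utility of a member of $C$, and let $i$ be such a
member. Then $d(i)<\delta$, and after Step 1 all members of $C$ have their final
utilities. Perform Step 2 with $i$ in place of $t$. This leaves $i$ unmatched, and
the result is provisional by Lemma~\ref{lemma:invariants}.
\end{proof}

\subsection{Bidder Optimality}
\label{section:optimality}

We recall the non-degeneracy condition of~\cite{AMPP}.

\begin{definition}[General position]
For each pair $(i,j)$, the \emph{auction graph} has a \emph{forward} edge $i\to j$
of weight $-v_{i,j}$, a \emph{backward} edge $j\to i$ of weight $v_{i,j}$, a
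\emph{reserve-price} edge $i\to j$ of weight $r_{i,j}-v_{i,j}$, and a
\emph{maximum-price} edge $i\to j$ of weight $m_{i,j}-v_{i,j}$. Each bidder also has
a \emph{terminal} edge of weight $0$ to a dummy slot. Edges of the last three kinds
are called \emph{final}.

An \emph{alternating walk} starts at a bidder, follows forward and backward edges
in turn, and ends with one final edge. The auction is in \emph{general position}
if alternating walks with the same starting bidder and different final edges
always have different weights.
\end{definition}

The weight of a path or cycle of pairs is its weight when traversed along forward
and backward edges. Given vectors $u$ and $p$, we say that
\begin{itemize}
\itemsep-2pt
\item the terminal edge of $i$ \emph{binds} at $i$ if $u_i=0$;
\item the reserve-price edge of $(i,j)$ binds at $i$ if $u_i=v_{i,j}-r_{i,j}$, and
binds at $j$ if $p_j=r_{i,j}$;
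\item the maximum-price edge of $(i,j)$ binds at $j$ if $p_j=m_{i,j}$.
\end{itemize}
General position enters the proofs only through the next lemma.

\begin{lemma}
\label{lemma:one-edge}
In general position, at most one final edge binds at the vertices of a path of
tight pairs. The path may consist of a single vertex.
\end{lemma}

\begin{proof}
Put $\phi(i)=u_i$ and $\phi(j)=-p_j$. A forward or backward edge $x\to y$ of a tight
pair has weight $\phi(y)-\phi(x)$. If a final edge $e$ binds at $y$, then a walk of
weight $-\phi(y)$ starts at $y$ and ends with $e$. For a bidder $y$ this walk is $e$
itself. For a slot $y$ it is the backward edge to the tail of $e$, followed by $e$.

So if $x$ is the first vertex of the path, every final edge that binds on the path
ends a walk of weight $-\phi(x)$ from $x$. Two different such edges would violate
general position. (If $x$ is a slot, put the same forward edge in front of both
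walks.)
\end{proof}

The next lemma says that a pair which would gain from trading, but does not block,
must be held back by a price bound.

\begin{lemma}
\label{lemma:bound}
Let $A$ and $B$ be matchings, with $A$ satisfying (F1), and let $(i,j)\in\mu^A$ be a
pair that does not block $B$. Suppose that $u^B_i\le u^A_i$ and $p^B_j\le p^A_j$, and
that one of these inequalities is strict. Then
\[
p^A_j=p^B_j=m_{i,j}\qquad\text{or}\qquad u^A_i=u^B_i=v_{i,j}-r_{i,j}.
\]
\end{lemma}

\begin{proof}
We have $u^B_i+p^B_j<v_{i,j}$. As the pair does not block $B$, either
$p^B_j\ge m_{i,j}\ge p^A_j$ or $u^B_i\ge v_{i,j}-r_{i,j}\ge u^A_i$.
\end{proof}

Applying these two facts along one alternating path gives our main lemma. Its proof
is in Appendix~\ref{subsection:comparison}.

\begin{lemma}[Comparison]
\label{lemma:comparison}
Let the auction be in general position, let $M=(u,p,\mu)$ be provisional, and let
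$M'=(u',p',\mu')$ be feasible. Suppose that no pair $(i,j)$ with $u'_i\le u_i$ blocks
$M'$. If bidder $s$ is unmatched in $M$, then
\begin{itemize}
\itemsep-2pt
\item[(a)] $u'_s\le u_s$;
\item[(b)] if $u'_s=u_s=v_{s,j}-r_{s,j}$ for a slot $j$, then $\mu'(s)=j$.
\end{itemize}
\end{lemma}

Part (b) is needed only for the statements about prices. Part (a) yields Hwang's
blocking lemma directly, before we know that the output is optimal.

\begin{lemma}[Blocking lemma]
\label{lemma:blocking}
Let the auction be in general position, let $M'=(u',p',\mu')$ be feasible, and
suppose that $I^+=\{i : u'_i>u^*_i\}$ is non-empty. Then some pair $(i,j)$ with
$i\notin I^+$ blocks $M'$.
\end{lemma}

\begin{proof}
Suppose not. Lemma~\ref{lemma:free} gives a provisional matching $(u,p,\mu)$ with
$u=u^*$ on $I^+$ and with some $s\in I^+$ unmatched. A bidder with $u'_i\le u_i$ lies
outside $I^+$, so she belongs to no pair that blocks $M'$.
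Lemma~\ref{lemma:comparison}(a) now gives $u'_s\le u_s=u^*_s$, contradicting
$s\in I^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:optimal}]
By Lemma~\ref{lemma:output}, the output is feasible and stable and is found in time
$O(nk^3)$. By Lemma~\ref{lemma:blocking}, the set $I^+$ is empty for every feasible
stable matching. So the output is bidder-optimal, and every bidder-optimal matching
has utilities $u^*$.

Next, let $A$ be bidder-optimal and let $B$ be feasible and stable. Suppose that
$p^B_j<p^A_j$ for some $j$. Then $j$ is matched in $A$, say to $i$, and
Lemma~\ref{lemma:bound} gives $u^B_i=u^*_i=v_{i,j}-r_{i,j}$. Compare $B$ with the
provisional matching that Lemma~\ref{lemma:free} provides for $C=\{i\}$. By
Lemma~\ref{lemma:comparison}(b), $\mu^B(i)=j$. Hence $p^B_j=v_{i,j}-u^*_i=p^A_j$, a
contradiction. Thus $p^A\le p^B$, and in particular $p^*$ is unique.

Finally, the symmetric difference of two bidder-optimal assignments consists of
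paths and cycles of tight pairs. An end of such a path is unmatched in one of the
assignments. So it is either a bidder with utility $0$, where her terminal edge
binds, or a slot sold at price $0$, where the reserve-price edge of that sale binds.
The two ends give two different edges, contrary to Lemma~\ref{lemma:one-edge}. Only
cycles remain, and their weights telescope to zero.
\end{proof}

\begin{example}
\label{example:cycle}
\upshape
Take three bidders and two slots, with $v_{i,j}=20+i$. Let the reserve prices be
$1,\dots,6$, let $m_{3,1}=7$ and $m_{3,2}=8$, and let the other maximum prices be
$9,\dots,12$. An alternating walk from $i$ has weight $c-(20+i)$, where $c$ is the
reserve price, the maximum price or (for a terminal edge) the bidder's value
associated with its final edge. These numbers $c$ are distinct, so the auction is in
general position.

In a feasible stable matching, bidders $1$ and $2$ are both matched, since otherwise
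one of them would block. Then $p_2\ge 8$, or bidder $3$ would block, and $p_1\ge 8$,
or the owner of slot $2$ would block. At prices $(8,8)$, both ways of matching
bidders $1$ and $2$ are feasible and stable, so both are bidder-optimal.
\end{example}

\section{Incentive Compatibility}
\label{section:truthfulness}

Truthfulness follows from the blocking lemma in the standard way.

\begin{proof}[Proof of Theorem~\ref{theorem:truthful}]
Let $p'$ and $\mu'$ be the prices and assignment selected for the reported auction,
and let $u'_i$ be the true payoff of bidder $i$. Suppose that $u'_i>u^*_i$ for all
$i\in C$. Since $u^*\ge 0$, each member of $C$ is matched at a price not exceeding her
true maximum. The reserve prices, and the data of the other bidders, are the same in
both auctions. Hence $(u',p',\mu')$ is feasible for the true auction, and
$C\subseteq I^+$.

By Lemma~\ref{lemma:blocking}, this matching is blocked by a pair $(i,j)$ with
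$i\notin C$. Bidder $i$ has the same data and the same utility in the reported
auction. So the pair also blocks the selected matching, which was assumed stable.
\end{proof}

\begin{example}
\label{example:tie}
\upshape
Two bidders compete for one slot. Their values are $10$ and $11$, their reserve prices
are $1$ and $2$, and both have maximum price $5$. However the tie is broken, one of them
is unmatched. If she reports maximum price $6$, the reported auction is in general
position, and its bidder-optimal matching gives her the slot at price $5$. Her true
payoff rises from $0$ to at least $5$.
\end{example}

\section{Conclusions}
\label{section:conclusions}

The optimality and incentive properties of the max-value model rest on two facts. An
ascending algorithm can leave unmatched any bidder whose utility it has just lowered.
An unmatched bidder in a provisional matching cannot do better in a feasible stable
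one.

\medskip
Our proof of the second fact uses only the signs of differences in utilities and prices,
together with Lemma~\ref{lemma:one-edge}. It would be interesting to know whether an
equally short argument covers the many-to-many model of~\cite{FT}.

\appendix

\section{Analysis of \ShiftMatch}
\label{section:proofs}

\subsection{Invariants}
\label{subsection:invariants}

\begin{proof}[Proof of Lemma~\ref{lemma:invariants}]
The invariants are immediate for the initial state. No step lowers a price or unmatches
a slot, so (A3) and the first two conditions of (A2) persist for every pair that keeps
its label.

\emph{Step 1.} The choice of $\delta$ gives $\Delta(i)\le u_i-f_i$ for all $i$, with
equality for $t$. So (A1) is preserved, and $u_t$ becomes $f_t$. If an open pair $(i,j)$
has arc length $\sigma$, then $d(j)\le d(i)+\sigma$. Hence $\Delta(i)\le\Delta(j)+\sigma$,
which preserves $u_i+p_j\ge v_{i,j}$. If $(i,j)\in\mu$, then $i\ne s$ and the only arc
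entering $i$ is $j\to i$. So $d(i)=d(j)$ and the pair stays tight. An unmatched slot
belongs to no open pair, so it is unreachable and keeps price $0$.

\emph{Step 2.} Let $d(i)\le\delta$, as is the case for $i=t$. An arc $h\to j$ of length
$\sigma$ on a shortest path to $i$ has $d(h)+\sigma=d(j)\le\delta$. So
$\Delta(h)-\Delta(j)=\sigma$, and Step 1 has made the open pair $(h,j)$ tight. The shift
therefore preserves (A4). It changes no utility, price or label.

\emph{Step 3.} Suppose $(t,j)$ is closed in this step. Then $u_t=v_{t,j}-m_{t,j}$, so (A2)
gives $p_j\ge m_{t,j}$, which is (A3). The floor of $t$ does not increase. Since $t$ is
unmatched, (A4) is unaffected.

Suppose instead that $(t,j)$ is opened. Then $u_t=v_{t,j}-r_{t,j}\ge v_{t,j}-m_{t,j}$, so
(A1) still holds. After the step, $j$ is matched and $p_j\ge r_{t,j}=v_{t,j}-u_t$, which
is (A2). If $t$ receives $j$, the new pair is open and tight, so (A4) holds.
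\end{proof}

\subsection{Proof of Lemma~\ref{lemma:comparison}}
\label{subsection:comparison}

Let $P$ be the path $s,\ \mu'(s),\ \mu(\mu'(s)),\dots$, which leaves bidders along $\mu'$
and slots along $\mu$ for as long as possible. No vertex repeats, because $s$ is unmatched
in $\mu$. Define the \emph{gain} of a bidder and of a slot by
\[
g(i)=u'_i-u_i,\qquad g(j)=p_j-p'_j.
\]
The words ``tight'' and ``binds'' refer to $(u,p)$ unless stated otherwise. We make two
observations.

\begin{itemize}
\item[(i)] \emph{Let $y$ follow $x$ on $P$, with $g(x)\ge 0\ge g(y)$ and $g(x)\ne g(y)$.
Then one of $x,y$ has gain $0$, and a final edge of the pair they form binds at that
vertex. If the vertex is a slot, this edge is the maximum-price edge.}

This is Lemma~\ref{lemma:bound}. If $x$ is a bidder, take $A=M'$ and $B=M$. If $x$ is a
slot, take $A=M$ and $B=M'$; the pair does not block $M'$ because its bidder $y$ has
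$u'_y\le u_y$.

\item[(ii)] \emph{The last vertex $z$ of $P$ has $g(z)\le 0$. If $g(z)=0$, a final edge
binds at $z$: the terminal edge if $z$ is a bidder, and the reserve-price edge of the pair
entering $z$ if $z$ is a slot.}

Indeed, a last bidder is unmatched in $M'$, so $u'_z=0$. A last slot is unmatched in $M$,
so $p_z=0$. If also $p'_z=0$, then it is sold in $M'$ at price $0$, so the reserve price of
that sale is $0$.
\end{itemize}

Now let $x$ be a vertex of gain $0$ such that no later vertex of $P$ has positive gain.
Follow $P$ from $x$ for as long as the gain stays $0$, and let $y$ be the last vertex
reached. Each pair traversed is tight in $M$ or in $M'$. The two matchings have the same
utilities and prices on this stretch, so all these pairs are tight for $(u,p)$. Either $y$
is followed by a vertex of negative gain, or $y$ ends $P$. By (i) or (ii), some final edge
$e(x)$ binds at $y$, and one of the following holds:
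\begin{itemize}
\itemsep-2pt
\item $e(x)$ belongs to the pair of $P$ leaving $y$;
\item $e(x)$ is a terminal edge;
\item $y$ is a slot, and $e(x)$ is the reserve-price edge of the pair of $P$ entering $y$.
\end{itemize}
By Lemma~\ref{lemma:one-edge}, no final edge other than $e(x)$ binds at $x$.

\medskip
For part (a), suppose that some vertex of $P$ has positive gain. By (ii), the last such
vertex has a successor $x$. By (i), $g(x)=0$, and a final edge $e$ of the pair entering $x$
binds at $x$. So $e=e(x)$. As $e$ belongs to the pair entering $x$, this forces the third
alternative above, with $y=x$. But then $x$ is a slot and $e$ is a reserve-price edge,
whereas (i) says that $e$ is a maximum-price edge. Hence no vertex of $P$ has positive gain,
and in particular $u'_s\le u_s$.

\medskip
For part (b), we have $g(s)=0$ and no vertex has positive gain, so we may take $x=s$. The
reserve-price edge of $(s,j)$ binds at $s$, so it equals $e(s)$. It is not a terminal edge,
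so $(s,j)$ is a pair of $P$. The only pair of $P$ that contains $s$ is $(s,\mu'(s))$, and
therefore $\mu'(s)=j$. \qed

\end{document}
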